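\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\epsilon}{\varepsilon}

\title{A Short Proof of the Besicovitch-Stability\\ of Periodic and Robinson Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Gayral and Sablik on noisy subshifts of finite type: the classification of stability in dimension one, the linear stability of periodic subshifts under Bernoulli noise in higher dimensions, and the stability of the enhanced Robinson tiling. Configurations are only compared on finite boxes, so that a two-point estimate is all we need from percolation. For the Robinson tiling, one induction on rows and columns replaces the analysis of macro-tiles, and improves the speed from $O(\epsilon^{1/3})$ to $O(\epsilon^{1/2})$.
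\end{abstract}

\section{Introduction}

A subshift of finite type (\emph{SFT}) consists of the colourings of $\Z^d$ that avoid a finite list of patterns. Such local rules can force long-range order, which may be periodic or, as Berger~\cite{Ber} and Robinson~\cite{Rob} showed, hierarchical and aperiodic. This makes SFTs a model for crystals and quasicrystals, and one would like to know whether the order persists when the rules are waived on a sparse random set of cells.

Durand, Romashchenko and Shen~\cite{DRS} built an aperiodic tileset for which it does, by repairing islands of errors one scale after another. Gayral and Sablik~\cite{GS} then made the question quantitative. They call an SFT \emph{stable} if its invariant measures with a proportion $\epsilon$ of noise approach the noiseless ones, in the Besicovitch distance, as $\epsilon\to0$. They classified stability in dimension one. Under Bernoulli noise in dimension $d\geq2$, they proved that periodic SFTs are stable with speed $96(2c+1)^d\epsilon$, where $c$ is a radius determined by the rules, and that an enhanced Robinson tiling is stable with speed $48\sqrt[3]{6\epsilon}$. In a sequel~\cite[Section 4]{GS2} they extended the method to other almost periodic SFTs, and asked whether an aperiodic tiling admits a faster bound.

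Their proofs construct a shift-equivariant correction of the noisy configuration. In the periodic case, this takes a version of the Burton--Keane uniqueness theorem for thickened noise, a Peierls estimate, and a limit of majority rules. The Robinson case also takes a study of the words read along the edges of macro-tiles, an induction on misaligned pairs of macro-tiles, and a second induction to reconstruct squares. Both inductions rest on enumerations of cases.

In this paper, we reprove these theorems, with equal or better bounds, and with far fewer tools. In Section~\ref{sec:frame} we observe that no equivariant correction is needed. It is enough to approximate the noisy configuration on a finite box, in any way we like, and then to average over translations. This device is classical for Ornstein's $\bar d$-distance~\cite[Chapter 15]{Gla}. Section~\ref{sec:1d} settles dimension one, and is not used afterwards.

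In Section~\ref{sec:per} we treat periodic SFTs (Theorem~\ref{thm:per}). As equivariance no longer matters, we simply take the periodic configuration that is seen at the origin. It is correct at every cell joined to the origin by a wide noiseless path. We keep from~\cite{GS} the idea of propagating a periodic pattern through overlapping windows, and that of a Peierls count on independent blocks. Infinite clusters, their uniqueness and the majority rules all disappear.

In Section~\ref{sec:rob} we treat the enhanced Robinson tiling (Theorem~\ref{thm:rob}). We rewrite its colours as one rule: each cross broadcasts its orientation, and two signals may only meet head-on if they are mirror images. Robinson's classical induction~\cite{Rob}, of which~\cite{Fer,Gah} give other forms, then runs directly on the noiseless component of the origin, whatever its shape. Since each row only depends on the hierarchy up to its own scale, the resulting speed is $300\sqrt\epsilon$. This implies the bound of~\cite{GS}, and gives the faster planar bound asked for in~\cite{GS2}. We do not know whether an aperiodic SFT can be linearly stable.

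No result of~\cite{GS} is used below. Apart from textbook facts, we only quote the connectedness of the boundary of a planar lattice set. Numbered references to~\cite{GS} are to its preprint of April 2021.

\section{Noisy Measures and Finite Boxes}\label{sec:frame}

Let $\A$ be a finite alphabet and $\F$ a finite set of forbidden patterns. We assume that the SFT $\Omega_\F\subset\A^{\Z^d}$ is non-empty, and write $\M_\F$ for the set of its probability measures that are invariant under the shifts $\sigma_u$. A pattern is \emph{locally admissible} if no element of $\F$ occurs in it. We use the boxes $B_r=\{-r,\dots,r\}^d$ and $Q_L=\{0,\dots,L-1\}^d$. The next two definitions are those of~\cite{GS}.

\begin{definition}[Noisy Measures]
A \emph{noisy configuration} is a pair $(\omega,b)\in\A^{\Z^d}\times\{0,1\}^{\Z^d}$ such that each occurrence of a forbidden pattern in $\omega$ includes a cell $u$ with $b_u=1$. Such cells are \emph{obscured}, and the others are \emph{clear}.

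The set $\M_\F(\epsilon)$ consists of the laws of $\omega$, where $(\omega,b)$ is a random noisy configuration with a shift-invariant law and $\mathbb P(b_0=1)\leq\epsilon$. The subset $\M_\F^\B(\epsilon)$ is obtained by also requiring the variables $b_u$ to be independent.
\end{definition}

\begin{definition}[Besicovitch Distance and Stability]
For two invariant measures, let
\[
d_B(\mu,\nu)=\inf_\lambda \lambda\{(x,y):x_0\neq y_0\},
\]
where $\lambda$ ranges over their shift-invariant couplings. By the ergodic theorem, the quantity minimised is also the expected density of the set where $x$ and $y$ differ. The SFT is \emph{$f$-stable} if $d_B(\mu,\M_\F)\leq f(\epsilon)$ for all $\epsilon\in[0,1]$ and $\mu\in\M_\F(\epsilon)$. It is \emph{$f$-stable under Bernoulli noise} if this holds for $\mu\in\M_\F^\B(\epsilon)$.
\end{definition}

All our upper bounds go through the quantity
\[
\delta_L(\omega)=\min_{y\in\Omega_\F}\frac{|\{u\in Q_L:\omega_u\neq y_u\}|}{L^d}.
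\]

\begin{lemma}[Averaging]\label{lem:avg}
If $\omega$ has an invariant law $\mu$, then $d_B(\mu,\M_\F)\leq\liminf_{L\to\infty}\E\,\delta_L(\omega)$.
\end{lemma}

\begin{proof}
Choose a minimiser $y$ for each of the finitely many values of $\omega|_{Q_L}$. Let $U$ be uniform in $Q_L$ and independent of $\omega$, and let $\lambda_L$ be the law of $(\sigma_U\omega,\sigma_Uy)$. Its first marginal is $\mu$, its second is carried by the closed set $\Omega_\F$, and it gives mass $\E\,\delta_L(\omega)$ to the clopen set $\{x_0\neq y_0\}$. A unit shift changes $\lambda_L$ by at most $1/L$ in total variation. Hence a weak-$*$ limit, along a subsequence realising the lower limit, is an invariant coupling of $\mu$ with an element of $\M_\F$, and has the required cost.
\end{proof}

\section{Stability and Instability in Dimension One}\label{sec:1d}

Let $d=1$, and let $D\geq1$ be the least integer such that each forbidden pattern fits in $D+1$ consecutive cells. The \emph{word automaton} has the locally admissible words of length $D$ as states, and those of length $D+1$ as transitions from their prefix to their suffix. The \emph{state of $\omega$ at $i$} is $\omega|_{[i,i+D)}$. This identifies $\Omega_\F$ with the set of bi-infinite walks.

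A \emph{class} is a strongly connected component that contains a cycle. A class of period $q$ splits into $q$ \emph{phases}, which its walks visit in cyclic order. Let $p$ be the total number of phases. Thus $p$ is the period if the class is unique, and $p=1$ is the irreducible aperiodic case. The following statement contains~\cite[Theorems 4.8 and 4.9]{GS}, as well as the case of several classes, which is stated there without proof.

\begin{theorem}[One-Dimensional Classification]\label{thm:1d}
If $p=1$, then $\Omega_\F$ is $O(\epsilon)$-stable. If $p\geq2$, then for each $\epsilon\in(0,1]$ some $\mu\in\M_\F^\B(\epsilon)$ satisfies $d_B(\mu,\M_\F)\geq\frac{p-1}{pD}-\epsilon$.
\end{theorem}

\begin{proof}
Suppose that $p=1$. Let $k$ be the number of states outside the class. By aperiodicity, there is $n_0$ such that any two states of the class are joined by walks of all lengths $n\geq n_0$. Set $R=k+n_0+D$, and call $i$ \emph{good} if $i+B_R$ is clear. A walk cannot repeat a state outside the class. So for good $i$, the walk of $\omega$ visits the class during both $[i-k,i]$ and $[i,i+k]$, and is therefore in the class at $i$. Two successive good positions are either adjacent or more than $2R\geq n_0$ apart. We can thus complete the states at good positions into a bi-infinite walk. This gives $\E\,\delta_L(\omega)\leq(2R+1)\epsilon$, and Lemma~\ref{lem:avg} applies.

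Suppose that $p\geq2$. By Poincar\'e recurrence, under any measure of $\M_\F$ almost every walk stays in one class. Call its phase at position $0$ its \emph{type}. Walks of different types have different states at every position. By mixing periodic orbits, one from each class, we obtain $\nu\in\M_\F$ under which the type is uniform.

Draw a Bernoulli noise of parameter $\epsilon$, and cut $\Z$ between $i-1$ and $i$ whenever $[i,i+D)$ is entirely obscured. On each piece, write the restriction of an independent sample of $\nu$. No forbidden pattern can have clear cells on both sides of a cut, so the result has a law $\mu\in\M_\F^\B(\epsilon)$.

Let $X_i^\theta$ indicate that $[i,i+D)$ lies in one piece, whose sample is not of type $\theta$. Its mean $\rho$ does not depend on $i$ or $\theta$, and $\rho\geq(1-\frac1p)(1-D\epsilon)$. Distant windows lie in different pieces with probability tending to $1$, so the covariance of $X_i^\theta$ and $X_j^\theta$ tends to $0$ as $|i-j|\to\infty$. The averages of the $X_i^\theta$ therefore converge to $\rho$ in mean square. For any invariant coupling $\lambda$ of $\mu$ with a measure of $\M_\F$, we get
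\[
D\,\lambda(x_0\neq y_0)\geq\frac1L\sum_{i\in Q_L}\lambda\bigl(x|_{[i,i+D)}\neq y|_{[i,i+D)}\bigr)
\geq\E\min_\theta\frac1L\sum_{i\in Q_L}X_i^\theta\xrightarrow[L\to\infty]{}\rho.\qedhere
\]
\end{proof}

\section{Linear Stability of Periodic SFTs}\label{sec:per}

From now on, $d\geq2$ and the noise is Bernoulli, with parameter at most $\epsilon$.

\subsection{The Clear Component of the Origin}

Paths and connectedness refer to nearest neighbours, and the prefix $*$ allows diagonal steps too. A site is \emph{exterior} to a finite set $K\subset\Z^2$ if it lies in the infinite component of $\Z^2\setminus K$. We use the following standard deterministic fact~\cite{Kes,Tim}: \emph{if $K$ is finite and $*$-connected, then the exterior sites that are $*$-adjacent to $K$ form a connected set.}

\begin{lemma}[Peierls Estimate]\label{lem:peierls}
Close the sites of $\Z^2$ independently, each with probability at most $p$. Two given sites are then joined by an open path with probability at least $1-10p$.
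\end{lemma}

\begin{proof}
We may assume that $p\leq1/10$. A closed self-avoiding $*$-path of $j$ steps starts at a given site with probability at most $8^jp^{j+1}$. In particular, the closed $*$-components are almost surely finite. If a site $a$ is not exterior to one of them, that component meets both horizontal half-lines starting at $a$. Hence, for some $j\geq0$, such a path of $j$ steps starts at $a+je_1$. This has probability at most $p/(1-8p)\leq5p$.

So with probability at least $1-10p$, both given sites are exterior to every closed $*$-component. Take a path between them with as few closed sites as possible. If it met a closed $*$-component $K$, we could bypass everything from its first to its last visit to $K$, using the exterior sites $*$-adjacent to $K$. These are open, which contradicts minimality.
\end{proof}

\begin{definition}[Clear Component]
Let $G_r$ be the connected component of the origin in $\{u:u+B_r\text{ is clear}\}$, with $G_r=\emptyset$ if $B_r$ is not clear.
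\end{definition}

Adding a box to a connected set leaves it connected, so
\begin{equation}\label{eq:nest}
G_{r+t}+B_t\subset G_r\qquad(r,t\geq0).
\end{equation}

\begin{proposition}[Density of the Clear Component]\label{prop:perco}
We have $\limsup_{L}L^{-d}\,\E|Q_L\setminus G_r|\leq40(2r+1)^d\epsilon$.
\end{proposition}

\begin{proof}
Let $\ell=2r+1$. It suffices to bound $\mathbb P(u\notin G_r)$ when all the coordinates of $u$ are at least $2\ell$. Cut the $i$-th axis into intervals of lengths between $\ell$ and $2\ell$, two of which are $[-r,r]$ and $[u_i-r,u_i+r]$. Their products, which we call \emph{blocks}, are indexed by $\Z^d$ and include $B_r$ and $u+B_r$. A cube of side $\ell$ can slide along any path of clear blocks, so $u\in G_r$ if such a path joins these two.

In the last $d-1$ indices, go from the first block to the second by adjusting one index after another, and prolong the first and last legs to infinity. Letting the first index vary freely, we obtain a copy of $\Z^2$ made of blocks and containing ours. Each of its blocks has at most two sides longer than $\ell$, so fails to be clear with probability at most $4\ell^d\epsilon$. The blocks are disjoint, and Lemma~\ref{lem:peierls} applies.
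\end{proof}

\subsection{The Periodic Theorem}

The SFT is \emph{periodic} if there are $d$ independent translations that fix all its configurations. Equivalently, they are all fixed by $N\Z^d$ for some $N\geq1$. Set $h=\lceil N/2\rceil$. By compactness, there is $c\geq h$ such that any locally admissible pattern on $B_c$ agrees on $B_h$ with an element of $\Omega_\F$. This is the constant $c(\F)$ of~\cite[Theorem 5.7]{GS}, where the following result has $96$ in place of $40$.

\begin{theorem}[Periodic Stability]\label{thm:per}
In dimension $d\geq2$, a periodic SFT is $f$-stable under Bernoulli noise, with $f(\epsilon)=40(2c+1)^d\epsilon$.
\end{theorem}

\begin{proof}
For each $u\in G_c$, some $y^u\in\Omega_\F$ agrees with $\omega$ on $u+B_h$. If $u,v\in G_c$ are neighbours, then $y^u$ and $y^v$ agree on a cube of side $2h\geq N$, so they are equal. As $G_c$ is connected, $\omega$ agrees on $G_c$ with a single element of $\Omega_\F$. Thus $\delta_L(\omega)\leq L^{-d}|Q_L\setminus G_c|$, and we conclude by Proposition~\ref{prop:perco} and Lemma~\ref{lem:avg}.
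\end{proof}

\section{The Robinson Tiling: Stability Row by Row}\label{sec:rob}

\subsection{The Enhanced Tiles as Signals}

\begin{definition}[Enhanced Robinson Tiles]
Each side of a tile carries a \emph{signal} $(a,s)$. Its \emph{arrow} $a$ is one of the two unit vectors normal to that side, and its \emph{label} $s$ belongs to $\{\pm1\}^2$. The signal is \emph{black} if $a\cdot s=1$. There are two kinds of tiles.
\begin{itemize}
\item A \emph{cross} has four outgoing arrows with a common label. It may be \emph{bumpy} or not.
\item An \emph{arm} transmits a signal $(a,t)$ unchanged from one side to the opposite one. Its two other sides, called \emph{lateral}, have incoming arrows. Their labels $s,s'$ are \emph{mirror images}: they agree in the coordinate along $a$, and differ in the other. If the lateral signals are black, we require $a\cdot s=-1$.
\end{itemize}
The rules $\F$ say that adjacent tiles have the same signal on their common side, and that each $2\times2$ square holds exactly one bumpy tile.
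\end{definition}

These $8$ crosses and $4\cdot4\cdot3=48$ arms are the $56$ tiles of~\cite[Section 7.2]{GS}, where the idea of the decoration is attributed to Gangloff. To recover the pictures, draw a black signal as a black line, with the asymmetric edge shape recording the side to which $s$ points. Draw any other signal in dotted blue if $s$ points to the left of its arrow, and in dashed red otherwise. The cross labelled $(1,-1)$ is then black to the right and below, blue to the left and red above. The lateral sides of an arm are either both black, or one red and one blue.

Our rules are invariant under the symmetries of the square, acting on both arrows and labels. We will often use that \emph{an arm has exactly one outgoing arrow, and a cross has no incoming one}.

\begin{remark}[Existence of a Tiling]
For $x\geq1$, let $\chi(x)=\pm1$ be the odd part of $x$ modulo $4$. Whenever $x,y\geq1$ have the same $2$-adic valuation $j$, put at $(x,y)$ a cross labelled $(\chi(x),\chi(y))$, bumpy if $j=0$, and let its signals travel a distance $2^j$. If instead $x$ and $y$ have valuations $i>j$, mirror signals from $(x\pm2^j,y)$ meet at $(x,y)$, while a vertical signal passes through. They are black only if $i=j+1$. In that case the vertical signal comes from $(x,y+2^j\chi(y))$, as an arm requires. The case $i<j$ is symmetric. This tiles a quadrant, so $\Omega_\F\neq\emptyset$ by compactness.
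\end{remark}

\subsection{Alignment of the Bumpy Tiles}

\begin{lemma}\label{lem:cross}
The following holds in a locally admissible rectangle.
\begin{enumerate}
\item[(i)] The labels of two consecutive crosses of a row differ in their first coordinate only. In a column, they differ in their second coordinate only.
\item[(ii)] If $u$ is a cross labelled $s$, and $u+s$ is in the rectangle, then $u+s$ is a cross.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The signals that the two crosses send towards each other are transmitted until they meet on the lateral sides of an arm.

(ii) The tile at $u+s_1e_1$ receives a black signal labelled $s$, so it is an arm, and its outgoing arrow cannot be $s_2e_2$. It therefore receives an arrow from $u+s$. So does the tile at $u+s_2e_2$. Having two outgoing arrows, $u+s$ is a cross.
\end{proof}

\begin{lemma}[Alignment]\label{lem:align}
If $u$ is bumpy and the pattern on $u+B_3$ is locally admissible, then the four cells $u\pm2e_i$ are bumpy.
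\end{lemma}

\begin{proof}
By symmetry, suppose that $u=(0,0)$ has label $(\alpha,1)$ and that $(2,0)$ is not bumpy. Bumpy tiles are never $*$-adjacent. Hence the squares
\[
\{1,2\}\times\{0,1\},\quad\{1,2\}\times\{-1,0\},\quad\{0,1\}\times\{-2,-1\},\quad\{1,2\}\times\{-3,-2\}
\]
force in turn bumpy tiles at $(2,1)$, $(2,-1)$, $(0,-2)$ and $(2,-3)$. By (i), the label of $(0,-2)$ is $(\alpha,-1)$. By (ii), both $(\alpha,1)$ and $(\alpha,-3)$ are crosses.

Applying (i) in column $2$, and then in rows $1$ and $-3$, shows that the labels of these two crosses have the same second coordinate. They are thus not consecutive in their column. Since crosses are never adjacent, $(\alpha,-1)$ is a cross.

Now $(\alpha,0)$ receives arrows from three crosses, so it sends one into $(2\alpha,0)$. The cross $(\alpha,1)$ sends one into $(2\alpha,1)$. Neither recipient can be bumpy. Nor can $(\alpha,0)$ and $(\alpha,1)$, which are $*$-adjacent to $u$. These four cells form a $2\times2$ square, a contradiction.
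\end{proof}

\subsection{The Hierarchy on the Clear Components}

Fix a noisy configuration $(\omega,b)$ and set $H_n=G_{2^n+3}$. Each $H_n$ is connected or empty, and~\eqref{eq:nest} gives
\begin{equation}\label{eq:H}
H_{n+1}+B_{2^n}\subset H_n.
\end{equation}
In the next statement, $C_n$ locates the crosses of scale $n$, and $\Lambda_n$ is what remains of $\Z^2$ once the rows and columns of the lower scales are deleted.

\begin{proposition}[Hierarchy]\label{prop:hier}
There are cosets $C_n$ of $2^{n+1}\Z^2$, for $n\geq0$, with the following properties. A cell of $H_0$ is bumpy if and only if it lies in $C_0$. With $\Lambda_0=\Z^2$ and $\Lambda_{n+1}=C_n+(2^n,2^n)$, we have $C_n\subset\Lambda_n$, and:
\begin{enumerate}
\item[(a$_n$)] for $v\in\Lambda_n\cap H_n$, the signal is constant along each of the four segments from $v$ to $v\pm2^ne_i$;
\item[(b$_n$)] every cell of $C_n\cap H_n$ is a cross;
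\item[(c$_n$)] the label of $v\in C_n\cap(H_{n+1}+B_{2^n})$ is the unique $s\in\{\pm1\}^2$ such that $v+2^ns\in C_{n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w\in H_0$, and pick a bumpy cell $v$ in $w+B_1$. By Lemma~\ref{lem:align}, all the cells of $v+2\Z^2$ in this square are bumpy. Each other cell of the square is $*$-adjacent to one of them, so is not bumpy. The squares around two neighbouring cells of $H_0$ share a bumpy cell, so the coset $C_0=v+2\Z^2$ does not depend on $w$. If $H_0$ is empty, any coset will do. Properties (a$_0$) and (b$_0$) are now immediate.

Assume (a$_n$) and (b$_n$), set $m=2^n$, and write $s(v)$ for the label of a cross $v$. Let $w\in H_{n+1}$, so that $w+B_m\subset H_n$. If $v$ and $v+2me_i$ both lie in $C_n\cap(w+B_m)$, their signals reach the midpoint $v+me_i$. Therefore:
\begin{equation}\label{eq:mid}
\text{this midpoint is an arm, with lateral labels $s(v)$ and $s(v+2me_i)$.}
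\end{equation}

\emph{Proof of (c$_n$).} By~\eqref{eq:mid}, a step of $2me_i$ flips the $i$-th coordinate of the label and keeps the other. It thus preserves the class of $v+m\,s(v)$ modulo $4m\Z^2$, which is consequently constant on $C_n\cap(w+B_m)$. The squares around two neighbouring cells of $H_{n+1}$ share a square of side $2m$, hence a cell of $C_n$. So this class does not depend on $w$, and we call it $C_{n+1}$. It is contained in $\Lambda_{n+1}$. If $H_{n+1}$ is empty, take any class contained in $\Lambda_{n+1}$. Uniqueness of $s$ holds because the four cells $v+ms$ are distinct modulo $4m\Z^2$.

\emph{Proof of (a$_{n+1}$).} Let $w\in\Lambda_{n+1}\cap H_{n+1}$. The corners of $w+B_m$ lie in $C_n$. By~\eqref{eq:mid}, for each unit vector $e$, the cell $w+me\in\Lambda_n\cap H_n$ is an arm that transmits its signal parallel to $e$. Applying (a$_n$) at this cell, we see that the signal is constant from $w$ to $w+2me$.

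\emph{Proof of (b$_{n+1}$).} If moreover $w\in C_{n+1}$, then by (c$_n$) each corner $w-ms$ has label $s$, pointing towards $w$. The lateral signals of the arm $w+me$ are then black, and their labels satisfy $e\cdot s=-1$. So the arrow it transmits is $e$. By (a$_{n+1}$), all four arrows of $w$ are outgoing, and $w$ is a cross.
\end{proof}

\subsection{Square-Root Stability}

\begin{theorem}[Robinson Stability]\label{thm:rob}
The enhanced Robinson tiling is $f$-stable under Bernoulli noise, with
\[
f(\epsilon)=\min\bigl(1,300\sqrt\epsilon\bigr)\leq48\sqrt[3]{6\epsilon}.
\]
\end{theorem}

\begin{proof}
Fix $N\geq0$ and a multiple $L$ of $2^N$. Let $C_n$ be the cosets given by Proposition~\ref{prop:hier} for $(\omega,b)$. The proposition also applies to any $y\in\Omega_\F$ with no noise, in which case all the clear components are $\Z^2$. Translate $y$ so that its $N$-th coset is $C_N$. As $C_{n+1}$ determines $C_n$, the two configurations now share $C_0,\dots,C_N$.

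Say that a row or column has \emph{rank} $n$ if it meets $C_n$. The rows that meet $\Lambda_n$ alternately have rank $n$ and meet $\Lambda_{n+1}$. So one row in every $2^{n+1}$ has rank $n$, and one in every $2^N$ has no rank below $N$. The same goes for columns.

Let $u\in H_{n+1}$ lie on a row of rank $n<N$. Each of its left and right sides is crossed by a horizontal segment of length $2^n$ that starts in $C_n\cap(u+B_{2^n})$. By~\eqref{eq:H}, (a$_n$), (b$_n$) and (c$_n$), the signals on these sides are determined by $C_n$ and $C_{n+1}$, so they are the same in $\omega$ and $y$. Since $u\in H_0$, it is also bumpy in both or in neither. Columns control the top and bottom sides in the same way. Hence, if $\omega_u\neq y_u$, then the row or the column of $u$ either has no rank below $N$, or has a rank $n<N$ with $u\notin H_{n+1}$.

To count the cells outside $H_{n+1}$ on rows of rank $n$, cut $Q_L$ into vertical intervals of $2^{n+1}$ cells. Each interval has exactly one cell on such a row. If that cell is outside $H_{n+1}$, then by~\eqref{eq:H} the whole interval is outside $H_{n+2}$. The count is therefore at most $2^{-n-1}|Q_L\setminus H_{n+2}|$. Adding the contributions of rows and columns, we obtain
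\[
\delta_L(\omega)\leq2^{1-N}+\sum_{n=0}^{N-1}2^{-n}\,\frac{|Q_L\setminus H_{n+2}|}{L^2}.
\]
The right-hand side depends on the noise alone. For $\mu\in\M_\F^\B(\epsilon)$, Lemma~\ref{lem:avg} and Proposition~\ref{prop:perco} give
\[
d_B(\mu,\M_\F)\leq2^{1-N}+40\epsilon\sum_{n=0}^{N-1}2^{-n}\bigl(2^{n+3}+7\bigr)^2\leq2^{1-N}+10^4\,2^N\epsilon,
\]
where we used $2^{n+3}+7\leq15\cdot2^n$.

Set $t=100\sqrt\epsilon$. If $t=0$, let $N\to\infty$, and if $t>1$ there is nothing to prove. Otherwise, choose $N$ so that $x=2^Nt$ lies in $[1,2]$. The bound becomes $t(x+2/x)\leq3t$. Finally, $d_B\leq1$, and $\min(1,300\sqrt\epsilon)\leq(300\sqrt\epsilon)^{2/3}\leq45\sqrt[3]\epsilon$, which gives the speed of~\cite[Theorem 7.9]{GS} for every $\epsilon$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Ber} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

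\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.

\bibitem{Fer} T.~Fernique, \emph{Yet another proof of the aperiodicity of Robinson tiles}, arXiv:1711.03401.

\bibitem{Gah} F.~G\"ahler, \emph{Substitution rules and topological properties of the Robinson tilings}, arXiv:1210.6468.

\bibitem{GS} L.~Gayral and M.~Sablik, \emph{On the Besicovitch-stability of noisy random tilings}, Electron. J. Probab. \textbf{28} (2023), no.~25, 1--38; arXiv:2104.09885.

\bibitem{GS2} L.~Gayral and M.~Sablik, \emph{Arithmetical hierarchy of the Besicovitch-stability of noisy tilings}, arXiv:2209.01949.

\bibitem{Gla} E.~Glasner, \emph{Ergodic Theory via Joinings}, American Mathematical Society, 2003.

\bibitem{Kes} H.~Kesten, \emph{Aspects of first passage percolation}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. \textbf{1180}, Springer, 1986, 125--264.

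\bibitem{Rob} R.~M.~Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem{Tim} \'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141} (2013), 475--480; arXiv:0711.1713.

\end{thebibliography}

\end{document}
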